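\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Zd}{\mathbb{Z}[\delta]}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\DG}{\mathbb{D}(\Gamma)}
\newcommand{\Ph}{\widehat{\mathcal{P}}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bl}{{\bullet}}
\newcommand{\wh}{{\circ}}
\newcommand{\tr}{{\vartriangle}}
\newcommand{\lob}{\mathcal{L}_\bullet}
\newcommand{\loc}{\mathcal{L}_\circ}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
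\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}
\title[Faithfulness in affine types $\widetilde{D}$ and $\widetilde{B}$]{A short proof of the faithfulness of the Temperley--Lieb diagram calculus in affine types $\widetilde{D}$ and $\widetilde{B}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a Coxeter graph of type $\tD$ or $\tB$. Biagioli, Fatabbi and Sasso proved that the generalized Temperley--Lieb algebra $\TL(\Gamma)$ is isomorphic to an algebra of decorated diagrams, and that its monomial basis corresponds to the admissible diagrams. We give a short self-contained proof of both statements, for the two types at once. The main step reads a fully commutative element directly from its diagram, by counting how often the edges pass through each vertical lane of the box.
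\end{abstract}

\maketitle

\section*{Introduction}

The algebra of Temperley and Lieb \cite{TL} can be described by generators and relations, as a quotient of the Hecke algebra of type $A$ \cite{Jones}, or by planar diagrams \cite{Kauffman}. Graham \cite{Graham} attached a similar quotient $\TL(\Gamma)$ to every Coxeter graph $\Gamma$, with a basis of monomials indexed by the fully commutative elements. Diagrams for it were found by Green in types $B$ and $D$ \cite{Green}, by Fan and Green in type $\widetilde{A}$ \cite{FG}, and by Ernst in type $\widetilde{C}$ \cite{ErnstI,ErnstII}. In types $\tD$ and $\tB$, Biagioli, Fatabbi and Sasso \cite{BFS} defined an algebra $\DG$ of decorated diagrams, proved that it is isomorphic to $\TL(\Gamma)$, and described a basis of admissible diagrams.
\smallskip

The purpose of this paper is to give a short proof of their results (Theorems~\ref{thm:iso} and~\ref{thm:adm}). Cut the box into vertical lanes, one for each pair of opposite nodes. In the diagram of an alternating word, an edge turns back only in the two outer lanes, and it receives one decoration at each turn. Its endpoints and decorations therefore tell us which lanes it visits. Counting the visits to each lane gives back the word, up to commutations. The remaining fully commutative words are either zigzags, whose diagrams can be written down, or alternating words with one or two letters replaced by peaks. Each such replacement adds a single mark to the diagram.
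\smallskip

Two earlier proofs of faithfulness in type $\tD$ are known to us. The one in \cite{BFS} is an induction on a length function for diagrams. It rests on the existence and uniqueness of a cut and paste operation, checked case by case, and type $\tB$ is then deduced through maps between the two types. The one by Biagioli, Costantini and Sasso \cite{BCS} rests on a classification of the star irreducible elements. These parallel, respectively, the arguments of \cite{FG} and \cite{ErnstII}. In type $\widetilde{C}$ there is also a proof by Biagioli, Calussi and Fatabbi \cite{BCF}, which reduces heaps to type $A$ and restores the decorations by following paths in the heap. Our proof needs no length function, no surgery on diagrams, no star reductions and no transfer between types. It does not use Graham's basis theorem, which it reproves in these types.
\smallskip

Several ingredients come from earlier work. The division into alternating words, peaks and zigzags is due to Biagioli, Jouhet and Nadeau \cite{BJN}, as is the encoding of an alternating heap by the sizes of its columns; we prove the form of their classification that we need. Crossings with vertical lines are counted in \cite{Green,FG}. The length function of \cite{BFS} counts them after stretching the decorated edges to the walls, and our starting point is to keep these numbers separate instead of adding them. Our factorization of an admissible diagram is a decorated analogue of the type $A$ procedure of Ernst, Hastings and Salmon \cite{EHS}.
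\smallskip

The plan is the following. Section~\ref{sec:fc} describes the fully commutative words, and Section~\ref{sec:diag} recalls the diagram algebras. In Section~\ref{sec:read} we recover a word from its diagram, and in Section~\ref{sec:iso} we deduce the isomorphism. Admissible diagrams are not needed for this and are treated in Section~\ref{sec:adm}.

\section{Fully commutative words and Temperley--Lieb algebras}\label{sec:fc}

Fix $n\ge2$ and let $\Gamma$ be $\tD_{n+2}$ or $\tB_{n+1}$. The set $S$ of \textit{letters} is $\{s_0,\dots,s_{n+2}\}$ in type $\tD$ and $\{s_0,\dots,s_{n+1}\}$ in type $\tB$. In both types we write $s_*$ for the last letter. We place $s_i$ in \textit{column} $i$ for $1\le i\le n+1$, $s_0$ in column $1$, and $s_{n+2}$ in column $n+1$. Two distinct letters in the same column are \textit{twins}, and two letters in adjacent columns are \textit{neighbors}. The edges of $\Gamma$ join the neighbors. They have label $m_{st}=3$, except that $m_{s_ns_{n+1}}=4$ in type $\tB$. For all other pairs of distinct letters, $m_{st}=2$.

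\begin{Definition}\label{def:tl}
$\TL(\Gamma)$ is the unital $\Zd$-algebra with generators $b_s$, $s\in S$, and relations $b_s^2=\delta b_s$ and
\[
b_sb_t=b_tb_s,\qquad b_sb_tb_s=b_s,\qquad b_sb_tb_sb_t=2b_sb_t
\]
for $m_{st}=2,3,4$ respectively.
\end{Definition}

For words in $S$ we write $\bv\sim\bw$ if they differ by commutations of letters with $m_{st}=2$. We say that $\bw$ \textit{contains} $\bv$ if $\bw\sim\bx\bv\by$ for some $\bx,\by$. A word is \textit{fully commutative} (FC) if it contains none of the \textit{forbidden} words $ss$, $sts$ with $m_{st}=3$, and $stst$ with $m_{st}=4$. By Tits' word property \cite[Theorem 3.3.1]{BB} and \cite[Proposition 2.1]{Stem}, the commutation classes of FC words are exactly the sets of reduced expressions of the fully commutative elements of the Coxeter group. We denote the set of these classes by $\FC(\Gamma)$.

The product $b_\bw$ of the generators along a word $\bw$ depends only on its commutation class. If $\bw$ is not FC, a defining relation shortens it. Hence every $b_\bw$ is a scalar multiple of some $b_w$ with $w\in\FC(\Gamma)$, and these monomials span $\TL(\Gamma)$.

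Factors and reversals of FC words are FC. Moving two equal letters towards each other gives the following fact.
\begin{itemize}
\item[(F)] If $t\by t$ is FC, then $\by$ has at least two occurrences of neighbors of $t$, or else it has exactly one, say $t'$, and $m_{tt'}=4$.
\end{itemize}

\begin{Definition}
Set $\bL_1=s_0s_1$. Set $\bR_{n+1}=s_{n+1}s_{n+2}$ in type $\tD$ and $\bR_{n+1}=s_{n+1}$ in type $\tB$. For $2\le i\le n$ set
\[
\bL_i=s_i\bL_{i-1}s_i,\qquad \bR_i=s_i\bR_{i+1}s_i .
\]
The $\bL_i$ are the \textit{left peaks}, and the $\bR_i$ with more than one letter are the \textit{right peaks}. A \textit{zigzag} is a nonempty factor of a power of $\bL_1\bR_2$. In all these words, adjacent twins may be written in either order.
\end{Definition}

\begin{Lemma}\label{lem:ext}
Let $\bz$ be a zigzag, and let $t$ be a letter of a peak that is a factor of $\bz$. If $\bz t$ is FC, then it is a zigzag. The same holds for $t\bz$.
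\end{Lemma}

\begin{proof}
Take a shortest $\bz'$ such that $\bz\bz't$ is a zigzag, and suppose that $\bz'$ is not empty. Then $\bz'$ has no $t$ and ends with a neighbor of $t$. In a zigzag, at most two occurrences of neighbors separate two successive occurrences of $t$. So the last $t$ of $\bz$ is followed in $\bz$ by at most one. By (F) there is exactly one, $t'$, and we are in type $\tB$ with $\{t,t'\}=\{s_n,s_{n+1}\}$.

If $t=s_n$, then $\bz$ ends with $s_ns_{n+1}$ and $\bz t$ is a zigzag, against the choice of $\bz'$. If $t=s_{n+1}$, the hypothesis shows that the last $t$ of $\bz$ is preceded by $s_n$. Then $\bz t$ contains $s_ns_{n+1}s_ns_{n+1}$, again a contradiction. The statement on $t\bz$ follows by reversal.
\end{proof}

Taking $\bz$ to be a peak, we get:
\begin{itemize}
\item[(P)] In an FC word, a factor that is a peak $\bR_i$ is not next to a letter of a column $\ge i$, and a factor $\bL_i$ is not next to a letter of a column $\le i$.
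\end{itemize}

\begin{Lemma}\label{lem:return}
Let $t\by t$ be FC, with $t$ in column $i$.
\begin{itemize}
\item[(a)] If $i\le n$ and $\by$ lies in the columns $>i$, then $\by=\bR_{i+1}$.
\item[(b)] If $i\ge2$, with $i\le n$ in type $\tB$, and $\by$ lies in the columns $<i$, then $\by=\bL_{i-1}$.
\end{itemize}
\end{Lemma}

\begin{proof}
We prove (a) by descending induction on $i$; the proof of (b) is its mirror image. If $i=n$, then $\by$ has no repeated letter, and (F) gives $\by=\bR_{n+1}$. If $i<n$, then (F) gives two occurrences of $s_{i+1}$ in $\by$. Applying the induction hypothesis to two successive ones, we find the peak $\bR_{i+1}$ as a factor of $\by$. By (P) it is all of $\by$.
\end{proof}

A nonempty word is \textit{thin} if any two consecutive letters lie in equal or adjacent columns, and \textit{thick} otherwise. In a thin word only twins can be exchanged, so these properties depend only on the commutation class. The \textit{hooks} are $s_0s_2s_1$ and its reversal, together with $s_{n+1}s_ns_{n+2}$ and its reversal in type $\tD$, or $s_{n+1}s_ns_{n+1}$ in type $\tB$.

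\begin{Proposition}\label{prop:thin}
A thin FC word is a zigzag or a hook.
\end{Proposition}

\begin{proof}
Suppose that the word turns back in an inner column, that is, it has a factor $ts_it'$ with $2\le i\le n$ and $t,t'$ in the same column. Being FC, this factor is a hook. Every thin extension of a hook by one letter contains a forbidden word, so the hook is the whole word. Otherwise the word turns back only in the two end columns. By Lemma~\ref{lem:return} it does so through $\bL_1$ and $\bR_{n+1}$, so it is a zigzag.
\end{proof}

\begin{Definition}
For $1\le i\le n+2$, let $\bu^{(i)}$ be the subword of $\bu$ formed by the letters in columns $i-1$ and $i$, where columns $0$ and $n+2$ are empty. We call $\bu$ \textit{alternating} if the two columns alternate in $\bu^{(i)}$ for $2\le i\le n+1$, and in each column with twins the two twins alternate.

Let $\bu$ be thick and alternating. If $s_*$ does not occur in $\bu$, then its last occupied column contains a single occurrence, of a letter $s_i$ with $i\ge3$. The \textit{right inflation} replaces it by the peak $\bR_i$. If $s_0$ does not occur, the \textit{left inflation} similarly replaces the single letter $s_h$ of the first occupied column by $\bL_h$.
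\end{Definition}

\begin{Proposition}\label{prop:thick}
Up to commutations, every thick FC word $\bw$ is obtained from a thick alternating word by performing neither, one or both of the inflations.
\end{Proposition}

\begin{proof}
Assume first that $\bw$ contains no peak. Suppose that two letters of column $i\ge2$ are consecutive in $\bw^{(i)}$. Among the letters between them in $\bw$, those of the columns $<i-1$ can be commuted away. What remains is a peak $\bR_i$: this follows from Lemma~\ref{lem:return}(a) if $i\le n$, and if $i=n+1$ the two letters are now adjacent and must be twins. In the same way, two letters of column $i\le n$ that are consecutive in $\bw^{(i+1)}$ would give $\bL_i$. So the columns alternate. By (F) the twins alternate too, and $\bw$ is alternating.

Now let $\bw\sim\bx\bR_i\by$, where $\bR_i$ is a peak and $i$ is as small as possible. We claim that $\bx$ and $\by$ lie in the columns $<i$. If not, we may assume by reversal that $\by=\by't\by''$, where $t$ is the first letter of $\by$ in a column $\ge i$. If this column is not $i$, then $t$ commutes with $\by'$, which contradicts (P). So $t$ is in column $i$, and we may suppose that $\bR_i$ ends with $t$. By Lemma~\ref{lem:return}(b), $\by'=\bL_{i-1}$. The factor $\bR_i\bL_{i-1}t$ is a zigzag, and every letter of $S$ occurs in one of its peaks. Adding the other letters of $\bx\bR_i\by$ one at a time, Lemma~\ref{lem:ext} shows that this word is a zigzag. This is impossible, as $\bw$ is thick, and the claim follows.

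The word $\bw'=\bx s_i\by$ is again thick, so $i\ge3$. A letter of a column $<i$ that commutes with $s_i$ commutes with all letters of $\bR_i$. Hence substituting $\bR_i$ for $s_i$ takes the commutation class of $\bw'$ into that of $\bw$. A forbidden word contained in $\bw'$ must therefore use the single $s_i$, so it is $s_{i-1}s_is_{i-1}$. But then $\bw$ contains $\bR_{i-1}$, against the choice of $i$. Thus $\bw'$ is FC.

A left peak $\bL_h$ with $h$ as large as possible is contracted to $s_h$ in the same way. Here Lemma~\ref{lem:return}(a) gives the zigzag $\bL_h\bR_{h+1}t$, in whose peaks all letters again occur, and thickness gives $h\le n-1$. A contraction removes every $s_*$, respectively every $s_0$, so it can be performed at most once on each side. After that no peak is left, and the word is alternating.
\end{proof}

\section{Decorated diagrams}\label{sec:diag}

We recall the algebras of \cite{BFS}, which are built on the diagrams of \cite{ErnstI}. Set $N=n+2$. A \textit{diagram} is drawn in a box with nodes $1,\dots,N$ on the north face and $1',\dots,N'$ on the south face, the nodes $i$ and $i'$ having abscissa $i$. It consists of finitely many disjoint \textit{edges}: curves that join the nodes in pairs, and closed \textit{loops}. A non-loop edge is a \textit{cup} if both ends are on the north face, a \textit{cap} if both are on the south face, and \textit{propagating} otherwise. The number of cups of $D$ is denoted by $\ab(D)$.

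If $\ab(D)>0$, the edges may carry decorations. The \textit{$L$-decoration} is $\bl$. The \textit{$R$-decorations} are $\wh$ and, in type $\tB$ only, $\tr$. It must be possible to deform the edges, without crossings, so that all $L$-decorations reach the left wall and all $R$-decorations reach the right wall at the same time.

If $\ab(D)=1$, the decorations have distinct heights, decreasing along each propagating edge, with those of the cup highest and those of the cap lowest. Listed by height, they split into maximal runs of $L$-decorations and of $R$-decorations, called \textit{strips}. Diagrams are taken up to isotopies that preserve the order of the decorations along each edge and, when $\ab(D)=1$, the ordered partition into strips.

The product $DD'$ is obtained by placing $D$ on top of $D'$; the strips are forgotten if the result has more than one cup. Write $\lob$ and $\loc$ for a loop with a single decoration $\bl$ or $\wh$. The algebra $\Ph$ is the quotient of the free $\Zd$-module on the diagrams by the following reductions.
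\begin{itemize}
\item[(r1)] Two adjacent $\bl$ on an edge cancel. In type $\tD$, so do two adjacent $\wh$. In type $\tB$, adjacent $R$-decorations are multiplied by the rules
\[
\wh\wh\to\tr,\qquad \wh\tr\to2\,\wh,\qquad \tr\wh\to2\,\wh,\qquad \tr\tr\to2\,\tr .
\]
\item[(r2)] A loop $\lob$ erases a $\bl$ on another edge. In type $\tD$, a loop $\loc$ erases a $\wh$ on another edge.
\item[(r3)] An undecorated loop, or a loop with a single decoration $\tr$, is replaced by the factor $\delta$.
\end{itemize}
When $\ab(D)=1$, the two decorations involved in (r1) or (r2) must lie in the same strip. A diagram is \textit{irreducible} if no reduction applies to it. For completeness we include the diamond lemma argument, as in \cite{BFS}, for the following fact.

\begin{Proposition}\label{prop:basis}
The irreducible diagrams form a basis of $\Ph$.
\end{Proposition}

\begin{proof}
Each reduction lowers the total number of decorations and loops. Since strips never split, a reduction stays available after multiplying by a diagram, so the relations span an ideal. For the same reason, reductions that involve different decorations commute.

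Consider two reductions that share a decoration. If both are of kind (r1), they lead to a common result, because the rules in (r1) are commutative and associative. If (r2) erases one of two decorations that would cancel, it can erase the other as well. Two reductions of kind (r2) agree or commute, unless one erases the decoration of the loop used by the other. In that case the two loops are interchangeable, and it does not matter which survives. Thus the system terminates and is locally confluent, so every diagram has a unique normal form by Newman's lemma \cite{Newman}.
\end{proof}

For a letter $s$ in column $i$, the \textit{simple diagram} $D_s$ has the cup $\{i,i+1\}$, the cap $\{i',(i+1)'\}$, and vertical edges elsewhere. Its cup and cap each carry a $\bl$ if $s=s_0$, and a $\wh$ if $s=s_*$. There are no other decorations. We write $D_i=D_{s_i}$, and we let $\DG$ be the unital subalgebra of $\Ph$ generated by the simple diagrams.

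The $D_s$ satisfy the relations of Definition~\ref{def:tl}. Indeed, twins commute by (r2), the relation of length four comes from $\wh\wh\wh=2\,\wh$, and the others follow from isotopy, (r1) and (r3). We obtain a surjective homomorphism
\[
\tilde\theta\colon\TL(\Gamma)\longrightarrow\DG,\qquad b_s\longmapsto D_s .
\]
Set $D_\bw=\tilde\theta(b_\bw)$. It is represented by the \textit{stack} of $\bw$, the drawing in which the simple diagrams of its letters are placed one below the other.

\section{Reading a word from its diagram}\label{sec:read}

A \textit{left mark} of a diagram $D$ is a loop $\lob$. In type $\tD$, a \textit{right mark} is a loop $\loc$. In type $\tB$, a right mark is a $\tr$ on a propagating edge that is alone in its strip, if $\ab(D)=1$, or is the only decoration of an edge $\{N,N'\}$, if $\ab(D)>1$.

\begin{Lemma}\label{lem:peak}
The diagram of a peak $\bL_i$ or $\bR_i$ is the undecorated diagram $D_i$ with a left or a right mark added, respectively.
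\end{Lemma}

\begin{proof}
For $s_0s_1$ and $s_{n+1}s_{n+2}$ this is (r2). For $s_ns_{n+1}s_n$ in type $\tB$, the edge $\{N,N'\}$ carries $\wh\wh=\tr$. The longer peaks follow by induction, from the isotopies $D_iD_{i\pm1}D_i=D_i$ of undecorated diagrams.
\end{proof}

\subsection{Thick words}
The lines $x=i+\frac12$, $1\le i\le n+1$, cut the box into $N$ \textit{lanes}, and they cut the edges into \textit{arcs}. Lane $i$ contains the nodes $i$ and $i'$. We draw each simple diagram so that its cup and cap cross a line once and its decorations lie in lane $1$ or lane $N$.

Let $\bu^{(i)}=t_1\cdots t_k$. In the stack of $\bu$, lane $i$ contains exactly $k+1$ arcs. They join node $i$ to the cup of $t_1$, the cap of $t_j$ to the cup of $t_{j+1}$ for $j<k$, and the cap of $t_k$ to node $i'$; if $k=0$, the only arc joins $i$ to $i'$. The cup and cap of $t_j$ cross the left border of the lane if $t_j$ is in column $i-1$, and the right border if it is in column $i$. See Figure~\ref{fig}.

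\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\draw[gray] (.4,0) rectangle (5.6,3);
\foreach \x in {1.5,2.5,3.5,4.5} \draw[gray,dashed] (\x,0)--(\x,3);
\foreach \x/\y in {1/3,3/3,2/2,4/2,1/1,3/1}{
  \draw[thick] (\x,\y) arc (180:360:.5 and .38);
  \draw[thick] (\x,\y-1) arc (180:0:.5 and .38);}
\draw[thick] (5,3)--(5,2) (1,2)--(1,1) (5,1)--(5,0);
\fill (1.18,2.71) circle (.1);
\fill (1.18,2.29) circle (.1);
\foreach \x in {1,...,5}{\node[above] at (\x,3) {\small $\x$};
  \node[below] at (\x,0) {\small $\x'$};}
\node at (6.5,1.5) {$=$};
\begin{scope}[xshift=7cm]
\draw[gray] (.4,0) rectangle (5.6,3);
\foreach \x in {1,3}{
  \draw[thick] (\x,3) arc (180:360:.5 and .38);
  \draw[thick] (\x,0) arc (180:0:.5 and .38);}
\draw[thick] (5,3)--(5,0);
\fill (1.5,2.62) circle (.1);
\fill (5,1.5) circle (.1);
\foreach \x in {1,...,5}{\node[above] at (\x,3) {\small $\x$};
  \node[below] at (\x,0) {\small $\x'$};}
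\end{scope}
\end{tikzpicture}
\caption{The stack of $\bu=s_0s_3s_2s_4s_1s_3$ in type $\tD_5$, with commuting letters drawn side by side, and the diagram $D_\bu$.}
\label{fig}
\end{figure}

The next lemma is the main step of the proof.

\begin{Lemma}\label{lem:alt}
If $\bu$ is thick and alternating, then $D_\bu$ is an irreducible diagram with $\ab(D_\bu)>1$ and without marks. Two such words with the same diagram lie in the same commutation class.
\end{Lemma}

\begin{proof}
A thick word has a factor $st$ whose diagram has two cups. Since multiplication never increases the number of propagating edges, $\ab(D_\bu)>1$.

Consider an arc of the stack that does not end at a node. In an inner lane it goes from one border to the other, because the columns alternate. In lane $1$ it carries exactly one $\bl$, because the twins alternate. In lane $N$ it carries exactly one $\wh$ in type $\tD$, while in type $\tB$ it carries $\wh\wh$, which we replace by $\tr$. An arc that ends at a node carries at most one decoration. Hence:
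\begin{itemize}
\item[($*$)] An edge reverses its horizontal direction only in lanes $1$ and $N$, and it receives exactly one decoration whenever it does so.
\end{itemize}
It follows that $L$- and $R$-decorations alternate along each edge, and that each loop carries both kinds. So the diagram is irreducible and has no $\lob$ or $\loc$. In type $\tB$, either there is no $R$-decoration or the edge at node $N$ begins with $\wh$. Thus there are no marks.

By ($*$), an edge travels monotonically from its first endpoint to the lane of its first decoration, from there to the lane of the next decoration, and so on to its other endpoint. The same holds cyclically for a loop. So $D_\bu$ determines the sequence of lanes visited by each edge. In particular, for every $i$ it determines
\begin{itemize}
\item[--] the number of arcs in lane $i$, and hence the length of $\bu^{(i)}$;
\item[--] the side on which the edge starting at node $i$ first leaves lane $i$, and hence the column of the first letter of $\bu^{(i)}$, if there is one.
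\end{itemize}
Moreover, column $1$ begins with $s_0$ exactly when the first decoration met from node $1$ is $\bl$. In type $\tD$, column $n+1$ begins with $s_{n+2}$ exactly when the first decoration met from node $N$ is $\wh$. As $\bu$ is alternating, these data determine all the words $\bu^{(i)}$.

Finally, if $\bu^{(i)}=\bv^{(i)}$ for all $i$, then $\bu\sim\bv$. This is the projection lemma for partially commutative words \cite{CP}. Indeed, let $s$ be the first letter of $\bu$. In $\bv$, no letter of the same or an adjacent column precedes the first $s$. We move this $s$ to the front, cancel it from both words, and use induction.
\end{proof}

\begin{Example}
On the right of Figure~\ref{fig}, the edge $\{5,5'\}$ carries a $\bl$, so it visits the lanes $5,4,3,2,1,2,3,4,5$. Adding the cups and caps, the lanes contain $3,4,4,4,2$ arcs. The edges at nodes $2,3,4$ leave to the left, right and left, and the edge at node $1$ begins with $\bl$. Hence $\bu^{(2)}=s_0s_2s_1$, $\bu^{(3)}=s_3s_2s_3$ and $\bu^{(4)}=s_3s_4s_3$.
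\end{Example}

\begin{Proposition}\label{prop:readthick}
If $\bw$ is a thick FC word, then $D_\bw$ is an irreducible diagram with $\ab(D_\bw)>1$. Two such words with the same diagram lie in the same commutation class.
\end{Proposition}

\begin{proof}
Let $\bw$ come from the alternating word $\bu$ as in Proposition~\ref{prop:thick}. By Lemma~\ref{lem:peak}, $D_\bw$ is $D_\bu$ with one mark added on each inflated side. The diagram $D_\bu$ has no decorations belonging to such a side, so $D_\bw$ is irreducible. Its marks show which inflations were performed. Deleting them gives $D_\bu$, which determines the class of $\bu$ by Lemma~\ref{lem:alt}. Since inflation respects commutations, the class of $\bw$ is determined.
\end{proof}

\subsection{Thin words}
A \textit{tip} of a zigzag is an occurrence of a shortest left or right peak, that is, of $s_0s_1$, of $s_{n+1}s_{n+2}$ in type $\tD$, or of $s_ns_{n+1}s_n$ in type $\tB$.

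\begin{Proposition}\label{prop:readthin}
If $\bw$ is a thin FC word, then $D_\bw$ is an irreducible diagram with $\ab(D_\bw)=1$. Two such words with the same diagram lie in the same commutation class.
\end{Proposition}

\begin{proof}
By induction on its length, the stack of a thin word has one cup, that of its first letter, one cap, that of its last letter, and one loop for each two consecutive letters in the same column. We use Proposition~\ref{prop:thin} to find the decorations.

A hook with twins gives one decoration on the cup or the cap, and an equal one on a propagating edge. The hook $s_{n+1}s_ns_{n+1}$ gives a $\wh$ on the cup and on the cap, and a $\tr$ on a propagating edge. A zigzag visits the two end columns alternately, so different visits give different strips. By Lemma~\ref{lem:peak}, the strip of a tip reduces to a single mark. Any other visit consists of the first or the last letter alone. It gives two equal decorations on different non-loop edges if this letter is $s_0$ or $s_*$, and nothing otherwise. In all cases we reach an irreducible diagram whose marks, read from the top, list the tips of $\bw$.

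Suppose that there are marks. Then $\bw$ is a zigzag that runs straight from the column of the cup to the first tip, from each tip to the next, and from the last tip to the column of the cap. The only choice left is that of a twin as a first or last letter outside a tip, and the decoration of the cup or cap records it.

Suppose that there are no marks. Then the cup and the cap determine the first and last letters, and $\bw$ is the path between them in the tree $\Gamma$. The one exception is $s_{n+1}s_ns_{n+1}$ in type $\tB$, which is recognized by its $\tr$.
\end{proof}

\section{The isomorphism}\label{sec:iso}

\begin{Theorem}[Biagioli--Fatabbi--Sasso]\label{thm:iso}
For $\Gamma=\tD_{n+2}$ and $\Gamma=\tB_{n+1}$, the map $\tilde\theta\colon\TL(\Gamma)\to\DG$ is an isomorphism of $\Zd$-algebras. It sends the monomials $b_w$, $w\in\FC(\Gamma)$, to pairwise distinct irreducible diagrams $D_w$.
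\end{Theorem}

\begin{proof}
The empty word, the thin words and the thick words are told apart by $\ab=0$, $\ab=1$ and $\ab>1$. By Propositions~\ref{prop:readthick} and~\ref{prop:readthin}, the $D_w$ are therefore pairwise distinct irreducible diagrams. They are linearly independent by Proposition~\ref{prop:basis}. Since the $b_w$ span $\TL(\Gamma)$, they form a basis and $\tilde\theta$ is injective. It is surjective by the definition of $\DG$.
\end{proof}

\section{Admissible diagrams}\label{sec:adm}

It remains to say which diagrams occur. The next definition restates in words the conditions of \cite{BFS}, omitting those that follow from the others. In type $\tB$ we state explicitly, as Ernst does in type $\widetilde{C}$, that the two $\wh$ are next to the corner nodes.

\begin{Definition}
The identity diagram is \textit{admissible}. An irreducible diagram with $\ab(D)>1$ is admissible if the following hold after its marks are deleted.
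\begin{itemize}
\item[(A1)] The number of $\bl$ is even. In type $\tD$, so is the number of $\wh$.
\item[(A2)] In type $\tB$, either $\{N,N'\}$ is an undecorated edge and there is no $R$-decoration, or there are exactly two $\wh$, and they are the first decorations met from node $N$ and from node $N'$, respectively.
\end{itemize}
An irreducible diagram with $\ab(D)=1$ is admissible if the following hold.
\begin{itemize}
\item[(A3)] Each strip consists of a mark; or of two $\bl$ or two $\wh$ on non-loop edges; or, in type $\tB$, of a $\wh$ on the cup, a $\tr$ on a propagating edge and a $\wh$ on the cap.
\item[(A4)] In type $\tB$, a cup at node $N$ and a cap at node $N'$ carry a $\wh$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:taut}
An admissible diagram $D$ with $\ab(D)>1$ and without marks equals $D_\bu$ for a thick alternating word $\bu$.
\end{Lemma}

\begin{proof}
Every loop of $D$ carries both an $L$- and an $R$-decoration, by irreducibility, (A2) and the absence of marks. Draw $D$ with every decoration touching its wall, and with as few crossings with the lines $x=i+\frac12$ as possible. Then no loop lies within a lane. No undecorated arc has both ends on the same line, since an innermost such arc could be pushed across that line. By irreducibility, each arc carries at most one decoration.

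The line $x=i+\frac12$ has $2i$ nodes on its left, so it is crossed an even number of times. Pair off its crossings from the top, and regard each pair as the cup and the cap of a letter in column $i$.

In each lane, either a single arc joins the two nodes, or by planarity the arc at the north node ends at the highest crossing of a border, and the arc at the south node at the lowest crossing of a border. In an inner lane, the other arcs go from one border to the other, so they match the remaining crossings in order. In an outer lane, the other arcs touch the wall, so they are not nested and they join consecutive crossings. Thus lane $i$ has the arcs described before Lemma~\ref{lem:alt}, for an ordering of the letters of columns $i-1$ and $i$ that is alternating when $1<i<N$. Inserting the letters one column after another, we obtain a word $\bu$ with all these orderings.

It remains to match the decorations. In column $1$ let the twins alternate, starting with $s_0$ if the arc at node $1$ is decorated and with $s_1$ otherwise. The stack of $\bu$ then agrees with $D$ in lane $1$, except perhaps on the arc at node $1'$. It agrees there too, because both drawings have an even number of $\bl$. Lane $N$ is treated in the same way in type $\tD$.

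In type $\tB$, an edge that starts at $N$ or $N'$ and leaves lane $N$ cannot turn back before meeting a $\bl$. So in the first case of (A2), lane $N$ contains a single undecorated arc. In the second case, the arcs at $N$ and $N'$ carry the two $\wh$, and every other arc of the lane carries a $\tr$. Both cases agree with the stack of $\bu$. Hence $D=D_\bu$, and $\bu$ is thick because $\ab(D)>1$.
\end{proof}

\begin{Theorem}[Biagioli--Fatabbi--Sasso]\label{thm:adm}
The map $w\mapsto D_w$ is a bijection from $\FC(\Gamma)$ to the set of admissible diagrams. In particular, the admissible diagrams form a basis of $\DG$.
\end{Theorem}

\begin{proof}
The descriptions in Section~\ref{sec:read} show that each $D_w$ is admissible, and the map is injective by Theorem~\ref{thm:iso}. Let $D$ be admissible and different from the identity. It suffices to find any word $\bw$ with $D=D_\bw$. For then $D$ is a scalar multiple of some $D_w$, and $D=D_w$ by Proposition~\ref{prop:basis}.

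Let $\ab(D)>1$. Deleting the marks gives a diagram $D_\bu$, by Lemma~\ref{lem:taut}. If $D$ has a left mark, then $D_\bu$ has no $\bl$, by irreducibility, so $s_0$ does not occur in $\bu$. If $D$ has a right mark, then $D_\bu$ has no $R$-decoration, by irreducibility or (A2), so $s_*$ does not occur in $\bu$. We can therefore inflate $\bu$ on the marked sides, and this restores the marks by Lemma~\ref{lem:peak}.

Let $\ab(D)=1$. Only a cup or cap at a corner can reach a wall. So, by (A3) and (A4), $D$ has the cup of a simple diagram $D_s$ and the cap of a simple diagram $D_t$. If the third kind of strip in (A3) occurs, it is the only strip, and $\bw=s_{n+1}s_ns_{n+1}$. Suppose that it does not occur.

Only one propagating edge can reach a given wall, and an edge has at most one decoration in each strip. Hence a strip that is not a mark contains a decoration of the cup or of the cap, and is the first or the last strip. If it contains both, it is the only strip; otherwise its second decoration is on the propagating edge nearest to its wall. As $L$- and $R$-strips alternate, $D$ is determined by its cup, its cap and its sequence of marks.

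If there are no marks, take for $\bw$ the path from $s$ to $t$ in $\Gamma$. Otherwise the marks alternate between the two sides. The first is opposite to the decoration of the cup, if there is one, and the last is opposite to that of the cap. So there is a zigzag $\bw$ from the column of $s$ to the column of $t$ with these tips, in which a first or last letter outside a tip is $s$ or $t$, respectively. In both cases $D_\bw$ is admissible and has the cup, the cap and the marks of $D$. Hence $D_\bw=D$.
\end{proof}

\end{document}
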